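\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\setlist[enumerate]{label=(\roman*),leftmargin=*,itemsep=2pt}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathsf{T}}

\title[Star bodies and amplituhedra]{Star bodies, Jacobi matrices, and the topology of amplituhedra}
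\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bloch and Karp (2021) proved that twisted Vandermonde amplituhedra, among them all amplituhedra $\A_{n,k,m}(Z)$ with $n-k-m\le 2$, are homeomorphic to closed balls. We give a short proof using only linear algebra and Perron's theorem. After each coordinate in a suitable chart is raised to a power, the amplituhedron is a star body. A construction on convex polygons extends the result to $n-k-m\le 3$. We also give short proofs of their ball criterion and of their classification of the K\"ahler gradient flows which preserve positivity.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent Let $\Gr_{k,n}(\R)$ be the \emph{Grassmannian} of $k$-dimensional subspaces of $\R^n$. Its \emph{totally nonnegative part} $\Gr_{k,n}^{\ge0}$ and \emph{totally positive part} $\Gr_{k,n}^{>0}$ consist of the subspaces whose Pl\"ucker coordinates can be scaled to be all nonnegative, or all positive. Given a real $(k+m)\times n$ matrix $Z$ with positive maximal minors, Arkani-Hamed and Trnka \cite{AT14} defined the \emph{amplituhedron}
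\[
\A_{n,k,m}(Z):=\{Z(V): V\in\Gr_{k,n}^{\ge0}\}\subseteq\Gr_{k,k+m}(\R).
\]
It is a point if $k=0$ or $m=0$, so we assume that $k,m\ge1$.

Conjecturally, every amplituhedron is a closed ball. This was proved for $k=1$ \cite{Stu88}, for $m=1$ \cite{KW19}, for $n=k+m$ and for cyclically symmetric $Z$ \cite{GKL22}, and for $n=k+m+1$ with $m$ even \cite{BGPZ19}. Bloch and Karp \cite{BK23a} developed a theory of gradient flows on adjoint orbits and used it to prove the conjecture for a family of matrices $Z$ with $m$ arbitrary. Recently Lam \cite{Lam26} settled the case $m=4$, using the BCFW triangulation and recognition theorems for topological manifolds. He also reports a result of Hernandez Juan for $m=2$. Since these two results fix $m$, they do not contain the theorem of Bloch and Karp.

Our aim is to give a short and self-contained proof of that theorem.

\subsection*{Amplituhedra}
The family in question consists of the \emph{twisted Vandermonde amplituhedra} (see Definition~\ref{defn_twisted}).

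\begin{thm}\label{main}
Let $k,m\ge1$ and $k+m\le n$.
\begin{enumerate}
\item Every twisted Vandermonde amplituhedron $\A_{n,k,m}(Z)$ is homeomorphic to a closed ball of dimension $km$. The homeomorphism takes its interior and boundary in $\Gr_{k,k+m}(\R)$ onto the open ball and the sphere.
\item Every amplituhedron with $n-k-m\le3$ or $k+m\le3$ is a twisted Vandermonde amplituhedron.
\end{enumerate}
\end{thm}

With $2$ in place of $3$, this is \cite[Theorem 1.7 and Section 7.6]{BK23a}. The possibility of reaching $3$ was raised in \cite[Section 7.5]{BK23a}.

For part (i), we use coordinates given by the eigenvectors of a Jacobi matrix $J$. In these coordinates $\exp(tJ)$ is a diagonal contraction and $Z$ is a coordinate projection. Substituting a power of each coordinate turns the contraction into multiplication by $e^{-t}$. The amplituhedron then becomes a star body, and one formula maps it onto a ball. For part (ii), we view $\ker(Z)$ as a convex polygon and read off $J$ from a linear vector field which points into it.

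\subsection*{Relation to earlier proofs}
The eigenvector chart and the coordinate projection are due to Galashin, Karp, and Lam \cite[Sections 3 and 5]{GKL22}, who used them for the cyclic shift. The use of Jacobi matrices, and their relation to twisted Vandermonde flags, is due to Bloch and Karp. The power substitution is a familiar way to conjugate diagonal linear flows, and the gauge of a star body goes back to Minkowski.

What changes is the amount of theory needed. The star body replaces the hitting-time arguments of \cite[Section 2]{GKL22} and \cite[Section 6]{BK23a}, together with the Lyapunov function and the Morse lemma used in the latter. The polygon replaces the inverse eigenvalue problem of \cite[Section 7.6]{BK23a}. The proof of Theorem~\ref{main} does not use adjoint orbits, the positivity of the twist map, or the classification of flows.

\subsection*{Gradient flows}
For completeness, we also reprove the results about flows on which Bloch and Karp build. These are the ball criterion \cite[Theorem 1.6]{BK23a} and the classification of positivity-preserving gradient flows in the K\"ahler metric \cite[Theorems 1.3 and 1.4]{BK23a}; see Theorems~\ref{criterion} and~\ref{classification}. We do not revisit their other results, such as those on the normal and induced metrics or on the Toda flow.

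\subsection*{Outline}
Section~\ref{sec_background} contains the linear algebra we need. Section~\ref{sec_ball} constructs the homeomorphism, and Section~\ref{sec_vandermonde} completes the proof of Theorem~\ref{main}. Section~\ref{sec_flows} treats flag varieties and is not used elsewhere.

\section{Background}\label{sec_background}

\noindent In this section we fix notation and prove one lemma about matrix exponentials.

\subsection{Notation}
We write $[n]:=\{1,\dots,n\}$ and $\delta:=\Diag(1,-1,1,\dots)$, and we let $S^\circ$ be the interior of $S$. The space $\bigwedge^k\R^n$ has the orthonormal basis $e_I:=e_{i_1}\wedge\dots\wedge e_{i_k}$, for $I=\{i_1<\dots<i_k\}\subseteq[n]$. The \emph{Pl\"ucker vector} of a subspace $V$ is the wedge product of a basis, and its entries are the Pl\"ucker coordinates $\Delta_I(V)$. By the Cauchy--Binet identity, a matrix acts on Pl\"ucker vectors through its matrix of $k\times k$ minors.

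Jacobi's formula for complementary minors \cite[Chapter I]{Gan59}, applied to an orthogonal matrix whose first $r$ columns span $W$, shows that $\Delta_{[n]\setminus I}(W^\perp)=(-1)^{\sum_{i\in I}i}\Delta_I(W)$ up to a common scalar. This gives the classical duality
\begin{equation}\label{duality}
W\in\Gr_{r,n}^{>0}\quad\Longrightarrow\quad\delta W^\perp\in\Gr_{n-r,n}^{>0}.
\end{equation}
We also use \emph{Perron's theorem} \cite[Chapter XIII]{Gan59}: the largest eigenvalue of a real symmetric matrix with positive entries is simple, and it has an eigenvector with positive entries.

\subsection{Jacobi matrices and $k$-positivity}
For $I\subseteq[n]$ and $i\ne j$, let $\varepsilon(I;i,j):=(-1)^b$, where $b$ is the number of elements of $I$ strictly between $i$ and $j$. If $j\in I$ and $i\notin I$, then replacing the factor $e_j$ of $e_I$ by $e_i$ gives $\varepsilon(I;i,j)\,e_{(I\setminus\{j\})\cup\{i\}}$.

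\begin{defn}
A real symmetric $n\times n$ matrix $M$ is \emph{$k$-positive} if
\[
\varepsilon(I;i,j)M_{i,j}\ge0\quad\text{whenever }|I|=k,\ j\in I,\ i\notin I.
\]
It is \emph{strongly $k$-positive} if moreover its \emph{graph}, which has an edge $\{i,j\}$ whenever $i\ne j$ and $M_{i,j}\ne0$, is connected. A \emph{Jacobi matrix} is a real symmetric tridiagonal matrix $J$ with all $J_{i,i+1}>0$.
\end{defn}

Since $\varepsilon(I;i,i+1)=1$, a Jacobi matrix is strongly $k$-positive for every $k$. The terminology follows Weiss and Margaliot \cite{WM21}. The argument below goes back to Gantmakher and Krein \cite{GK37} and Schwarz \cite{Sch70}.

\begin{lem}\label{lem_positive}
Let $M$ be $k$-positive, with eigenvalues $\mu_1\ge\dots\ge\mu_n$ and corresponding orthonormal eigenvectors $q_1,\dots,q_n$. Then $\exp(tM)$ preserves $\Gr_{k,n}^{\ge0}$ for $t\ge0$. If $M$ is strongly $k$-positive, then the following also hold.
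\begin{enumerate}
\item For $t>0$, the matrix $\exp(tM)$ sends $\Gr_{k,n}^{\ge0}$ into $\Gr_{k,n}^{>0}$.
\item The subspace $\spn(q_1,\dots,q_k)$ is totally positive, and $\mu_k>\mu_{k+1}$ if $k<n$.
\item No other element of $\Gr_{k,n}^{\ge0}$ is $M$-invariant.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\widehat M$ be the action of $M$ on $\bigwedge^k\R^n$ by the Leibniz rule, so that $\exp(tM)$ acts as $\exp(t\widehat M)$. The nonzero off-diagonal entries of $\widehat M$ are the nonzero numbers $\varepsilon(I;i,j)M_{i,j}$. Hence $B:=\widehat M+c\,\mathrm{Id}$ has nonnegative entries for large $c$, and so does
\[
\exp(t\widehat M)=e^{-ct}\sum_{r\ge0}\frac{t^rB^r}{r!}\qquad(t\ge0).
\]
This proves the first claim.

If the graph of $M$ is connected, the transpositions along its edges generate the symmetric group. So any two $k$-subsets are joined by a sequence of exchanges along edges, and each entry is positive in some power $B^r$. Thus $\exp(t\widehat M)$ has positive entries for $t>0$, which gives (i).

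The symmetric matrix $\exp(\widehat M)$ has the eigenbasis $q_{i_1}\wedge\dots\wedge q_{i_k}$, with eigenvalues $\exp(\mu_{i_1}+\dots+\mu_{i_k})$. Perron's theorem now gives (ii). Finally, the Pl\"ucker vector of an invariant $V\in\Gr_{k,n}^{\ge0}$ is an eigenvector of $\exp(\widehat M)$. It is not orthogonal to the positive eigenvector, so it is proportional to it. This gives (iii).
\end{proof}

\section{Homeomorphism onto a closed ball}\label{sec_ball}

\noindent In this section we show that projecting $\Gr_{k,n}^{\ge0}$ onto the leading eigenvectors of a strongly $k$-positive matrix produces a ball.

\subsection{Star bodies}
The following lemma is all the topology we need.

\begin{lem}\label{lem_star}
Let $a_1,\dots,a_d>0$, and set $\varphi_t(x):=(e^{-a_1t}x_1,\dots,e^{-a_dt}x_d)$. Let $S\subseteq\R^d$ be a nonempty compact set with $\varphi_t(S)\subseteq S^\circ$ for all $t>0$. Then some homeomorphism of $\R^d$ takes $S$ onto the closed unit ball.
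\end{lem}

\begin{proof}
The homeomorphism $x_i\mapsto\sgn(x_i)|x_i|^{1/a_i}$ turns $\varphi_t$ into multiplication by $e^{-t}$. So we may assume that $sS\subseteq S^\circ$ for $0<s<1$, that is, $S$ is a star body. Letting $s\to0$ gives $0\in S$, and hence $0\in S^\circ$.

Let $\rho(x):=\inf\{r>0:x\in rS\}$. Since $S$ is a bounded neighborhood of $0$, the ratio $\rho(x)/|x|$ lies between two positive constants. For $r>0$, the set $\{\rho<r\}=rS^\circ$ is open and the set $\{\rho\le r\}=rS$ is closed, so $\rho$ is continuous. Therefore
\[
x\mapsto\frac{\rho(x)}{|x|}\,x,\qquad 0\mapsto0,
\]
is a homeomorphism of $\R^d$, with inverse $y\mapsto|y|\,y/\rho(y)$. It takes $S=\{\rho\le1\}$ onto the closed unit ball.
\end{proof}

\subsection{Projecting onto eigenvectors}
We apply Lemma~\ref{lem_star} in the chart of \cite{GKL22}.

\begin{prop}\label{prop_ball}
Let $M$ be strongly $k$-positive, with $q_1,\dots,q_n$ as in Lemma~\ref{lem_positive}, and let the rows of $Z$ be a basis of $\spn(q_1,\dots,q_{k+m})$. Then $Z$ is injective on every $V\in\Gr_{k,n}^{\ge0}$. Moreover, the set $\A:=\{Z(V):V\in\Gr_{k,n}^{\ge0}\}$ lies in an open subset of $\Gr_{k,k+m}(\R)$ which has a homeomorphism onto $\R^{km}$ taking $\A$ onto the closed unit ball.
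\end{prop}

\begin{proof}
Row operations on $Z$ change coordinates on $\R^{k+m}$, so we may assume that its rows are $q_1,\dots,q_{k+m}$. Let $V\in\Gr_{k,n}^{\ge0}$. By Lemma~\ref{lem_positive}(ii), its Pl\"ucker vector is not orthogonal to $q_1\wedge\dots\wedge q_k$. Hence, in the basis $q_1,\dots,q_n$, it is the column span of a unique matrix
\[
\begin{bmatrix}\mathrm{Id}_k\\ X\end{bmatrix},\qquad X=(X_{i,j})_{1\le j\le k<i\le n}.
\]
In this chart $\Gr_{k,n}^{\ge0}$ is a nonempty compact set $G$ of matrices $X$, and $\exp(tM)$ acts by
\[
\varphi_t:X_{i,j}\mapsto e^{-(\mu_j-\mu_i)t}X_{i,j},\qquad\text{where }\mu_j\ge\mu_k>\mu_{k+1}\ge\mu_i.
\]
Since $\Gr_{k,n}^{>0}$ is open, Lemma~\ref{lem_positive}(i) gives $\varphi_t(G)\subseteq G^\circ$ for $t>0$.

In the same basis, $Z$ keeps the first $k+m$ coordinates. So it is injective on $V$, and in the standard chart $\R^{km}$ of $\Gr_{k,k+m}(\R)$ we have $\A=\pi(G)$, where $\pi$ keeps the entries $X_{i,j}$ with $i\le k+m$. The projection $\pi$ is open and commutes with rescaling the entries. Thus for $t>0$,
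\[
\varphi_t(\A)=\pi(\varphi_t(G))\subseteq\pi(G^\circ)\subseteq\A^\circ,
\]
and Lemma~\ref{lem_star} applies.
\end{proof}

\section{Twisted Vandermonde amplituhedra}\label{sec_vandermonde}

\noindent In this section we prove Theorem~\ref{main} by finding a Jacobi matrix to which Proposition~\ref{prop_ball} applies.

\subsection{Vandermonde flags}
We first spell out the definition from \cite[Section 7.5]{BK23a}.

\begin{defn}\label{defn_twisted}
Let $\Lambda=\Diag(\lambda_1,\dots,\lambda_n)$ with $\lambda_1>\dots>\lambda_n$, and let $x\in\R_{>0}^n$. The vectors
\begin{equation}\label{krylov}
x,\ (-\Lambda)x,\ \dots,\ (-\Lambda)^{n-1}x
\end{equation}
generate a \emph{Vandermonde flag}. Let $g$ be the orthogonal matrix obtained from them by the Gram--Schmidt process. By Vandermonde's determinant, $g$ is the orthogonal representative of this flag whose minors in the first $r$ columns are positive for every $r$. The \emph{twist} of the flag is generated by the columns of $h:=\delta g^\T\delta$. We call $\A_{n,k,m}(Z)$ a \emph{twisted Vandermonde amplituhedron} if the row span of $Z$ is the span of the first $k+m$ columns of such an $h$.
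\end{defn}

The next lemma is the classical Lanczos tridiagonalization (see \cite[Theorem 8.3.1]{GV13} and \cite[Section 4.4]{BK23a}).

\begin{lem}\label{lem_lanczos}
Up to the signs of their columns, the matrices $h$ in Definition~\ref{defn_twisted} are exactly the orthogonal matrices whose columns are the eigenvectors of a Jacobi matrix, in decreasing order of eigenvalue.
\end{lem}

\begin{proof}
Let $g$ be orthogonal with columns $g_1,\dots,g_n$, and let $h=\delta g^\T\delta$. Then $h\Lambda h^\T=-\delta H\delta$, where $H:=g^\T(-\Lambda)g$. So $h\Lambda h^\T$ is Jacobi if and only if $H$ is. Since $H$ is symmetric, it is Jacobi if and only if
\[
-\Lambda g_j\in\R_{>0}\,g_{j+1}+\spn(g_1,\dots,g_j)\quad\text{for }1\le j<n.
\]
By induction on $j$, this says precisely that the vectors \eqref{krylov} with $x=g_1$ are independent and that Gram--Schmidt turns them into $g$.

This shows that every $h$ in Definition~\ref{defn_twisted} has the stated form. Conversely, write a Jacobi matrix as $h\Lambda h^\T$ with $h$ orthogonal. We may take $\lambda_1>\dots>\lambda_n$ by Lemma~\ref{lem_positive}(ii). Choose the signs of the columns of $h$ so that $x=g_1$ is nonnegative. The vectors \eqref{krylov} are independent, so $x$ has no zero entry.
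\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
By Lemma~\ref{lem_lanczos}, the row span of $Z$ is spanned by the $k+m$ leading eigenvectors of a Jacobi matrix. Now apply Proposition~\ref{prop_ball}.
\end{proof}

\subsection{The case $n-k-m\le3$}
Here it is easier to find a tridiagonal matrix first and to make it symmetric afterwards.

\begin{lem}\label{lem_polygon}
Let $n\ge2$ and $\ell\le3$. Every $U\in\Gr_{\ell,n}^{>0}$ is invariant under a real tridiagonal matrix $M$ with all $M_{i,i+1},M_{i+1,i}>0$.
\end{lem}

\begin{proof}
Let $u_1,\dots,u_n\in\R^\ell$ be the rows of an $n\times\ell$ matrix with column span $U$ and positive maximal minors. With $u_0=u_{n+1}=0$, set
\[
C_i:=\R_{>0}\,u_{i-1}+\R\,u_i+\R_{>0}\,u_{i+1}.
\]
It suffices to find a linear map $T$ of $\R^\ell$ with $Tu_i\in C_i$ for all $i$. Indeed, we then take the coefficients of $Tu_i$ as row $i$ of $M$. The elements of $U$ are the vectors $(f(u_i))_{i\in[n]}$ for linear functionals $f$, and $M$ acts on them by $f\mapsto f\circ T$.

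If $\ell\le1$, every $C_i$ is the whole space. Otherwise $u_1$ and $u_n$ are independent, so we can choose $T_0$ with $T_0u_1=u_2\in C_1$ and $T_0u_n=u_{n-1}\in C_n$. It remains to deal with $1<i<n$.

If $\ell=2$, then $u_{i-1}$ and $u_{i+1}$ lie on opposite sides of the line $\R u_i$. Hence $C_i=\R^2$, and we take $T=T_0$.

If $\ell=3$, then $C_i$ is the open cone
\[
\{w:\det(u_{i-1},u_i,w)>0\text{ and }\det(w,u_i,u_{i+1})>0\}.
\]
It contains $v:=u_1+\dots+u_n$, because the maximal minors are positive and cyclic permutations of three vectors are even. Set
\[
Tw:=T_0w+s\det(u_1,w,u_n)\,v.
\]
Then $T$ agrees with $T_0$ on $u_1$ and $u_n$. For $1<i<n$, the vector $Tu_i/s$ tends to a positive multiple of $v$ as $s\to\infty$. So $Tu_i\in C_i$ for all $i$ once $s$ is large.
\end{proof}

\begin{eg}
When $\ell=3$, the $u_i$ are the vertices of a convex polygon in the projective plane, and $v$ is an interior point. Take the square
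\[
u_1=(1,0,0),\quad u_2=(1,1,0),\quad u_3=(1,1,1),\quad u_4=(1,0,1),
\]
for which $U=\{y:y_1+y_3=y_2+y_4\}$. Let $T_0$ exchange $u_1$ with $u_2$ and $u_3$ with $u_4$, and let $s=\frac12$. Then $Tu_2=2u_1+u_3$ and $Tu_3=u_2+2u_4$. The resulting map $My=(y_2,\,2y_1+y_3,\,y_2+2y_4,\,y_3)$ preserves $U$.
\end{eg}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
If $n-k-m\le3$, apply Lemma~\ref{lem_polygon} to $\delta\ker(Z)$, which is totally positive by \eqref{duality}, and set $M':=-\delta M\delta$. If $k+m\le3$, apply it to the row span of $Z$, and set $M':=M^\T$. In both cases $M'$ preserves $\ker(Z)$, is tridiagonal, and has positive entries next to the diagonal.

Choose $D=\Diag(d_1,\dots,d_n)$ with $d_i>0$ and $(d_{i+1}/d_i)^2=M'_{i+1,i}/M'_{i,i+1}$. Then $J:=D^{-1}M'D$ is a Jacobi matrix. It preserves $\ker(ZD)$, and so it also preserves the orthogonal complement, which is the row span of $ZD$. This row span is totally positive, so by Lemma~\ref{lem_positive}(iii) it is spanned by the $k+m$ leading eigenvectors of $J$. By Lemma~\ref{lem_lanczos}, $\A_{n,k,m}(ZD)$ is a twisted Vandermonde amplituhedron. It equals $\A_{n,k,m}(Z)$, because $D$ maps $\Gr_{k,n}^{\ge0}$ onto itself.
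\end{proof}

\section{Gradient flows on flag varieties}\label{sec_flows}

\noindent In this section we give short proofs of the ball criterion and the classification from \cite{BK23a}.

\subsection{Background}
For $\F=\R$ or $\C$ and a nonempty $K\subseteq[n-1]$, let $\Fl_{K;n}(\F)$ be the variety of flags $(V_k)_{k\in K}$ in $\F^n$ with $\dim V_k=k$. Let $\Fl_{K;n}^{\ge0}$ (respectively, $\Fl_{K;n}^{>0}$) be the set of flags which extend to a complete flag of totally nonnegative (respectively, totally positive) subspaces. These are known to be Lusztig's totally nonnegative and totally positive parts, and to equal $\Gr_{k,n}^{\ge0}$ and $\Gr_{k,n}^{>0}$ when $K=\{k\}$; see \cite{BK23b}. The set $\Fl_{K;n}^{\ge0}$ is compact, is preserved by positive diagonal matrices, and contains every coordinate flag.

Ordering eigenspaces identifies each adjoint orbit of skew-Hermitian matrices, other than a point, with some $\Fl_{K;n}(\C)$. Up to rescaling time by a positive constant, the K\"ahler gradient flow of $L\mapsto\tr(LN)$ is then
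\begin{equation}\label{flow}
V\mapsto\exp(tM)V,\qquad\text{where }M:=\sqrt{-1}\,N\text{ is Hermitian};
\end{equation}
see \cite[Section 3]{DKV83} or \cite[Appendix]{GO93}. As in \cite{BK23a}, we work with this formula. The flow \emph{weakly} (respectively, \emph{strictly}) \emph{preserves positivity} if it sends $\Fl_{K;n}^{\ge0}$ into $\Fl_{K;n}^{\ge0}$ (respectively, $\Fl_{K;n}^{>0}$) for every $t>0$.

\subsection{The ball criterion}
Let $M$ be a Hermitian matrix over $\F$, with eigenvalues $\mu_1\ge\dots\ge\mu_n$ and orthonormal eigenvectors $q_1,\dots,q_n$. Assume that $\mu_k>\mu_{k+1}$ for all $k\in K$, and set $V^\infty:=(\spn(q_1,\dots,q_k))_{k\in K}$.

\begin{thm}\label{criterion}
Let $S\subseteq\Fl_{K;n}(\F)$ be nonempty and compact. Suppose that every point of $S$ flows to $V^\infty$, and that $\exp(tM)S\subseteq S^\circ$ for all $t>0$. Then $S$, its interior, and its boundary are homeomorphic to a closed ball, an open ball, and a sphere.
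\end{thm}

\begin{proof}
Let $\Omega$ be the set of flags with $V_k\cap\spn(q_{k+1},\dots,q_n)=0$ for all $k\in K$. It is an open neighborhood of $V^\infty$, invariant under the flow in both time directions, so it contains $S$. In the basis $q_1,\dots,q_n$, each flag in $\Omega$ is represented by a unique block lower unitriangular matrix $X$. The free entries $X_{i,j}$ are those with $j\le k<i$ for some $k\in K$. The flow multiplies such an entry by $e^{-(\mu_j-\mu_i)t}$, where $\mu_j>\mu_i$. Apply Lemma~\ref{lem_star}, treating real and imaginary parts as separate coordinates if $\F=\C$.
\end{proof}

\begin{cor}[Galashin, Karp, and Lam \cite{GKL19}]
The space $\Fl_{K;n}^{\ge0}$ is a closed ball, and its interior in $\Fl_{K;n}(\R)$ is $\Fl_{K;n}^{>0}$.
\end{cor}

\begin{proof}
Let $M$ be a Jacobi matrix. By Lemma~\ref{lem_positive}, $\Fl_{K;n}^{\ge0}$ lies in $\Omega$, so it flows to $V^\infty$, and for $t>0$ it is sent into the open set $\Fl_{K;n}^{>0}$. Thus Theorem~\ref{criterion} applies. An interior point stays in $\Fl_{K;n}^{\ge0}$ for small negative times, so it lies in $\Fl_{K;n}^{>0}$.
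\end{proof}

\subsection{Flows which preserve positivity}
Bloch and Karp use torus limits to rule out two special kinds of matrix entries. Taking the limit on $M$ itself isolates an arbitrary entry, and so handles all cases together.

\begin{thm}\label{classification}
Let $M$ be Hermitian.
\begin{enumerate}
\item If $K=\{k\}$, then \eqref{flow} weakly preserves positivity if and only if $M$ is real and $k$-positive.
\item If $|K|\ge2$, then \eqref{flow} weakly preserves positivity if and only if $M$ is real and tridiagonal with all $M_{i,i+1}\ge0$.
\end{enumerate}
In both cases, it strictly preserves positivity if and only if, in addition, the graph of $M$ is connected.
\end{thm}

\begin{proof}
The conditions are sufficient by Lemma~\ref{lem_positive}, which in case (ii) we apply to every subspace of a complete flag.

Conversely, suppose that positivity is weakly preserved. Fix $i\ne j$ and set $c:=M_{i,j}$. Let $D_s$ be the diagonal matrix with $s$ in position $i$, $s^{-1}$ in position $j$, and $1$ elsewhere. As $s\to\infty$,
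\[
D_s\exp(s^{-2}M)D_s^{-1}=\exp(s^{-2}D_sMD_s^{-1})\longrightarrow\mathrm{Id}+cE_{i,j},
\]
where $E_{i,j}$ is the matrix unit. Hence $\mathrm{Id}+cE_{i,j}$ preserves $\Fl_{K;n}^{\ge0}$. For $k\in K$ and a $k$-set $I$ with $j\in I$ and $i\notin I$, it sends $e_I$ to $e_I+\varepsilon(I;i,j)\,c\,e_{(I\setminus\{j\})\cup\{i\}}$. So $M$ is real and $k$-positive.

Now let $k<l$ lie in $K$. Suppose that $c\ne0$ and that some $p$ lies strictly between $i$ and $j$. Take a coordinate flag which lists $e_j$ first, $e_p$ in position $k+1$, and $e_i$ last. Its image under $\mathrm{Id}+cE_{i,j}$ extends to a complete totally nonnegative flag $(V_r)$. For $k\le r\le l$ we have
\[
V_r=\spn(e_j+ce_i)\oplus U_r,
\]
where the $U_r$ are nested subspaces of $\spn(e_a:a\ne i,j)$. Let $R_r$ be the set of pivots of $U_r$, that is, the positions at which a vector of $U_r$ can have its first nonzero entry. Then $|R_r|=r-1$, the sets $R_r$ are nested, and $\Delta_{R_r}(U_r)\ne0$. Therefore
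\[
\varepsilon(R_r;i,j)\,c=\frac{\Delta_{R_r\cup\{i\}}(V_r)}{\Delta_{R_r\cup\{j\}}(V_r)}\ge0\quad\text{for }k\le r\le l.
\]
But $p\notin R_k$ and $p\in R_l$, so the left side changes sign at the step where $p$ is added. This contradiction shows that $M$ is tridiagonal.

Finally, suppose that the graph of $M$ has a component $I\ne[n]$, and take a coordinate flag which lists $I$ first. Each of its subspaces contains, or is contained in, the $M$-invariant subspace $\spn(e_a:a\in I)$. This persists along the flow and forces a Pl\"ucker coordinate to vanish. So positivity is not strictly preserved.
\end{proof}

\begin{rmk}
Let us make $k$-positivity explicit (cf.\ \cite{WM21}). For $k=1$ it says that $M_{i,j}\ge0$ for all $i\ne j$, and for $k=n-1$ that $(-1)^{i+j-1}M_{i,j}\ge0$ for all $i\ne j$. Let $2\le k\le n-2$. If the indices other than $i$ and $j$ include a $p$ between them and a $p'$ not between them, choose $I$ containing $j$ and $p$ but not $i$ or $p'$. Exchanging $p$ for $p'$ reverses $\varepsilon(I;i,j)$, so $M_{i,j}=0$. The remaining conditions are
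\[
M_{1,2},\ \dots,\ M_{n-1,n},\ (-1)^{k-1}M_{n,1}\ge0.
\]
The graph is connected exactly when at most one of these $n$ numbers vanishes. Thus Theorem~\ref{classification} gives \cite[Theorems 1.3 and 1.4]{BK23a}.
\end{rmk}

\begin{thebibliography}{BGPZ19}

\bibitem[AT14]{AT14} N. Arkani-Hamed and J. Trnka, \emph{The amplituhedron}, J. High Energy Phys. (2014), no.~10, 030.

\bibitem[BGPZ19]{BGPZ19} P. V. M. Blagojevi\'c, P. Galashin, N. Pali\'c, and G. M. Ziegler, \emph{Some more amplituhedra are contractible}, Selecta Math. 25 (2019), article 8.

\bibitem[BK23a]{BK23a} A. M. Bloch and S. N. Karp, \emph{Gradient flows, adjoint orbits, and the topology of totally nonnegative flag varieties}, Comm. Math. Phys. 398 (2023), 1213--1289. Numbering refers to arXiv:2109.04558.

\bibitem[BK23b]{BK23b} A. M. Bloch and S. N. Karp, \emph{On two notions of total positivity for partial flag varieties}, Adv. Math. 414 (2023), 108855.

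\bibitem[DKV83]{DKV83} J. J. Duistermaat, J. A. C. Kolk, and V. S. Varadarajan, \emph{Functions, flows and oscillatory integrals on flag manifolds and conjugacy classes in real semisimple Lie groups}, Compositio Math. 49 (1983), 309--398.

\bibitem[Gan59]{Gan59} F. R. Gantmacher, \emph{The theory of matrices}, Chelsea, 1959.

\bibitem[GK37]{GK37} F. Gantmakher and M. Krein, \emph{Sur les matrices compl\`etement non n\'egatives et oscillatoires}, Compositio Math. 4 (1937), 445--476.

\bibitem[GKL19]{GKL19} P. Galashin, S. N. Karp, and T. Lam, \emph{The totally nonnegative part of $G/P$ is a ball}, Adv. Math. 351 (2019), 614--620.

\bibitem[GKL22]{GKL22} P. Galashin, S. N. Karp, and T. Lam, \emph{The totally nonnegative Grassmannian is a ball}, Adv. Math. 397 (2022), 108123.

\bibitem[GO93]{GO93} M. A. Guest and Y. Ohnita, \emph{Group actions and deformations for harmonic maps}, J. Math. Soc. Japan 45 (1993), 671--704.

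\bibitem[GV13]{GV13} G. H. Golub and C. F. Van Loan, \emph{Matrix computations}, 4th ed., Johns Hopkins University Press, 2013.

\bibitem[KW19]{KW19} S. N. Karp and L. K. Williams, \emph{The $m=1$ amplituhedron and cyclic hyperplane arrangements}, Int. Math. Res. Not. (2019), no.~5, 1401--1462.

\bibitem[Lam26]{Lam26} T. Lam, \emph{The amplituhedron is a ball}, arXiv:2612.04015.

\bibitem[Sch70]{Sch70} B. Schwarz, \emph{Totally positive differential systems}, Pacific J. Math. 32 (1970), 203--229.

\bibitem[Stu88]{Stu88} B. Sturmfels, \emph{Totally positive matrices and cyclic polytopes}, Linear Algebra Appl. 107 (1988), 275--281.

\bibitem[WM21]{WM21} E. Weiss and M. Margaliot, \emph{A generalization of linear positive systems with applications to nonlinear systems: invariant sets and the Poincar\'e--Bendixson property}, Automatica 123 (2021), 109358.

\end{thebibliography}

\end{document}
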